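# A Short Proof of the Optimal Pricing Formula for Networks with Externalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candogan, Bimpikis and Ozdaglar determined the individual prices that maximize a monopolist's profit when consumers in a directed network exert positive externalities on one another. We give a short, self-contained proof of their formula under their assumptions. First, we observe that profit is a single quadratic function of consumption, whether or not every consumer buys. Second, replacing a vector by its entrywise absolute value never decreases this function. Completing the square then gives the formula. The same two observations show that optimal prices exist exactly when a certain symmetric matrix is positive definite, and that profit is unbounded otherwise. Finally, we recover the Bonacich centrality form of the prices and the spectral bounds on the value of network information.

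## 1. Introduction

When one consumer's purchases make a good more valuable to her neighbors, a seller may gain by subsidizing her and charging them more. Candogan, Bimpikis and Ozdaglar (2011), henceforth CBO, quantify this trade-off in a model with linear-quadratic utilities. Their main result, Theorem 2, gives the optimal individual prices in closed form. Their Theorems 3 and 4 restate it in terms of the centrality measure of Bonacich (1987). (All numbering, and all comments on statements and proofs, refer to the arXiv text. We have not compared it with the journal version.)

The goal of this note is to simplify the proof of that result. The formula is easy to guess from first-order conditions. The difficulty is that consumption must be nonnegative. Demand is therefore only piecewise linear in prices, and the assumptions do not make profit concave.

CBO proceed in four steps:

1. They truncate the consumption game and use the theory of supermodular games to show that its equilibrium is unique.
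2. They show that an optimal seller excludes nobody, by constructing a simultaneous change of all prices that brings in an excluded consumer.
3. They apply the Karush–Kuhn–Tucker conditions.
4. They reach the centrality form through the matrix inversion lemma.

Our main simplification is to replace the second and third steps with the termwise inequality
$$|\mathbf x|^TS|\mathbf x|\le \mathbf x^TS\mathbf x,$$
where $S$ is the matrix of the quadratic part of profit. This inequality shows that the nonnegativity constraint can be dropped. A standard contraction replaces the first step, and a one-line rearrangement replaces the fourth. The proof of the formula uses no lattice theory, eigenvalues, matrix series, price perturbations or multipliers. Its only outside ingredient is the contraction mapping theorem.

The argument also proves more. CBO start from an optimal price vector and derive necessary conditions, but their assumptions do not guarantee that such a vector exists. We obtain their conclusion together with an exact criterion for existence.

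The link between centrality and equilibrium in linear-quadratic network games is due to Ballester et al. (2006). Bloch and Quérou (2013) study a closely related pricing problem. Short derivations are known under additional hypotheses. Li and Zhou (2025) complete the square in prices, for a symmetric network that satisfies a spectral bound, with demand taken from the consumers' first-order conditions. Bloch and Shabayek (2020) optimize over quantities in a directed network with identical agents. They assume a spectral bound and follow Ballester et al. for the solution. We use both devices, quantities and completion of the square, but we assume neither symmetry, nor interior demand, nor a spectral bound on the symmetrized network. CBO also pass to quantities, after they have ruled out exclusion.

The remaining tools are classical as well. Uniqueness of equilibrium by contraction is standard, and Bracale and Michailidis (2026) give a version for nonlinear utilities. The absolute value inequality is the finite-dimensional form of the first Beurling–Deny criterion (Beurling and Deny 1958). It is a familiar route to the theorem of Stieltjes (1887) that a symmetric positive definite matrix with nonpositive off-diagonal entries has a nonnegative inverse. Our contribution is only to combine these tools so that one inequality settles both exclusion and existence.

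Section 2 describes the model and Section 3 the consumption equilibria. Section 4 states the pricing theorem and its centrality form. Section 5 treats the value of network information, and Section 6 concludes. Complete proofs are in the Appendix.

## 2. Model

There are $n$ consumers. The influence of consumer $j$ on consumer $i$ is $g_{ij}\ge0$, with $g_{ii}=0$. The matrix $G=[g_{ij}]$ need not be symmetric. The game has two stages.

**Stage 1 (Pricing).** A monopolist with marginal cost $c$ posts unit prices $\mathbf p\in\mathbb R^n$. As in CBO, prices may have either sign.

**Stage 2 (Consumption).** The consumers simultaneously choose quantities $x_i\ge0$. Consumer $i$ receives
$$u_i=a_ix_i-b_ix_i^2+x_i\sum_j g_{ij}x_j-p_ix_i,$$
and the monopolist receives $(\mathbf p-c\mathbf 1)^T\mathbf x$, where $\mathbf 1$ is the all-ones vector.

**Definition 1 (Consumption Equilibrium).** A vector $\mathbf x\ge0$ is a consumption equilibrium at $\mathbf p$ if each $x_i$ maximizes $u_i$ over $[0,\infty)$, given the other quantities.

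Inequalities between vectors are entrywise, and $|\mathbf x|$ is the vector with entries $|x_i|$. We write
$$\Lambda=\operatorname{diag}(2b_1,\dots,2b_n),\qquad \tilde G=\frac{G+G^T}{2},\qquad S=\Lambda-\tilde G,\qquad \mathbf v=\frac{\mathbf a-c\mathbf 1}{2}.$$

## 3. Consumption Equilibria

The first assumption of CBO limits the total influence on each consumer.

**Assumption 1.** $b_i>\sum_j g_{ij}$ for every $i$.

Let
$$P(\mathbf x)=\mathbf a-(\Lambda-G)\mathbf x$$
be the vector of the consumers' marginal valuations at $\mathbf x$.

**Lemma 1.** *Under Assumption 1, each $\mathbf p$ has exactly one consumption equilibrium $\mathbf x(\mathbf p)$. A vector $\mathbf x\ge0$ equals $\mathbf x(\mathbf p)$ if and only if $p_i\ge P_i(\mathbf x)$ for all $i$, with equality whenever $x_i>0$.*

At equilibrium, therefore, $p_ix_i=P_i(\mathbf x)x_i$ for every $i$, including those who buy nothing. Define
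$$q(\mathbf x)=(P(\mathbf x)-c\mathbf 1)^T\mathbf x=2\mathbf v^T\mathbf x-\mathbf x^TS\mathbf x,\qquad \mathbf x\in\mathbb R^n,$$
and let $\Pi(\mathbf p)=(\mathbf p-c\mathbf 1)^T\mathbf x(\mathbf p)$ be the monopolist's profit. Lemma 1 gives
$$\Pi(\mathbf p)=q(\mathbf x(\mathbf p))\ \text{ for all }\mathbf p,\qquad\quad \mathbf x(P(\mathbf y))=\mathbf y\ \text{ for all }\mathbf y\ge0. \tag{1}$$
Thus the monopolist can induce any nonnegative consumption vector, and one quadratic function gives her profit at all of them.

## 4. Optimal Pricing

The second assumption of CBO is that every consumer initially values the good above its cost.

**Assumption 2.** $a_i>c$ for every $i$, that is, $\mathbf v>0$.

**Theorem 1.** *Let Assumptions 1 and 2 hold.*

*(a) If $S$ is positive definite, then $\Pi$ has exactly one maximizer,*
$$\mathbf p^*=\mathbf a-(\Lambda-G)\left(\Lambda-\frac{G+G^T}{2}\right)^{-1}\frac{\mathbf a-c\mathbf 1}{2}. \tag{2}$$
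*At these prices every consumer buys a positive quantity, and the profit is $\mathbf v^TS^{-1}\mathbf v$.*

*(b) Otherwise, $\Pi$ is unbounded above.*

*In particular, whenever an optimal price vector exists, the inverse in (2) exists and that vector is given by (2).*

The last sentence is Theorem 2 of CBO, under exactly their assumptions. The next example shows that case (b) does occur, even with identical consumers. Their theorem must therefore be read as describing optimal prices when there are any.

**Example.** Take $n=65$, with $b_i=2$ and $a_i=c+1$ for all $i$. Let $g_{j1}=1$ for $j\ne1$, and let all other entries of $G$ be zero. Both assumptions hold. For $t>0$, charge consumer 1 the price $c+1-32t$ and everyone else $c+1+4t$. By Lemma 1, consumption is $(8t,t,\dots,t)$. The profit is $8t(1-32t)+64t(1+4t)=72t$, which is unbounded.

We next express the prices in terms of centrality.

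**Definition 2 (Weighted Bonacich Centrality).** For a network $H$, a diagonal matrix $D$ and a vector $\mathbf w$, set $\tilde{\mathcal K}(H,D,\mathbf w)=(I-HD)^{-1}\mathbf w$ whenever this inverse exists and is entrywise nonnegative. The unweighted centrality is $\mathcal K(H,\alpha)=\tilde{\mathcal K}(H,\alpha I,\mathbf 1)$.

**Corollary 1.** *Let Assumptions 1 and 2 hold.*

*(a) If optimal prices exist, then $\tilde{\mathcal K}(\tilde G,\Lambda^{-1},\mathbf v)$ is well defined and*
$$\mathbf p^*=\frac{\mathbf a+c\mathbf 1}{2}+\frac12\,(G-G^T)\,\Lambda^{-1}\tilde{\mathcal K}(\tilde G,\Lambda^{-1},\mathbf v). \tag{3}$$
*If also $a_i=a_0$ and $b_i=b_0$ for all $i$, then*
$$\mathbf p^*=\frac{a_0+c}{2}\,\mathbf 1+\frac{a_0-c}{8b_0}\,(G-G^T)\,\mathcal K\!\left(\tilde G,\frac1{2b_0}\right). \tag{4}$$

*(b) If $G=G^T$, then optimal prices exist and equal $(\mathbf a+c\mathbf 1)/2$.*

The term in $G$ is a markup for influence received, and the term in $G^T$ is a discount for influence exerted. Formulas (3) and (4) are Theorems 4 and 3 of CBO, and part (b) is their Corollary 1. Their Theorem 4 is printed without the factor $\frac12$ in (3). This is a misprint, since the factor appears in the equation from which they derive it.

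## 5. How much is lost by ignoring the network?

A monopolist who believes that $G=0$ charges $\mathbf p_0=(\mathbf a+c\mathbf 1)/2$. Let $\Pi_0=\Pi(\mathbf p_0)$ and $\Pi_N=\Pi(\mathbf p^*)$. To compare these profits, CBO add their Assumption 5, which is equivalent to positive definiteness of $S$. By Theorem 1, this is exactly the condition for the optimal profit to be finite.

**Theorem 2.** *Let Assumptions 1 and 2 hold, and let $S$ be positive definite. Then $M=\Lambda-G$ is invertible, the matrix $B=\frac14(MM^{-T}+M^TM^{-1})$ has real eigenvalues, and*
$$0<\frac12+\lambda_{\min}(B)\le\frac{\Pi_0}{\Pi_N}\le\frac12+\lambda_{\max}(B)\le1 .$$

This is Theorem 8 of CBO, with a strict first inequality. We keep their Rayleigh quotient argument for the two inner inequalities. For the two outer ones, completing the square replaces their analysis of complex eigenvalues and Jordan forms. The underlying comparison of $S^{-1}$ with the symmetric part of $M^{-1}$ is classical; see Johnson (1975).

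## 6. Conclusions

The pricing formula rests on two facts. Profit depends on consumption through one quadratic function, and positive externalities make the sign constraint on its maximizer redundant. These facts also determine when an optimum exists. The method relies on the monopolist's freedom to induce any consumption vector, so it does not address the separate results of CBO on a uniform price and on two prescribed prices.

## Appendix

The first two proofs, together with (1), make up the whole proof of the pricing formula.

### Proof of Lemma 1

Since $u_i$ is a strictly concave quadratic in $x_i$, the best response of consumer $i$ is
$$\beta_i(\mathbf x)=\max\left\{0,\ \frac{a_i-p_i+(G\mathbf x)_i}{2b_i}\right\}=\max\left\{0,\ x_i+\frac{P_i(\mathbf x)-p_i}{2b_i}\right\}.$$
The first expression and Assumption 1 give $\|\beta(\mathbf x)-\beta(\mathbf y)\|_\infty\le\frac12\|\mathbf x-\mathbf y\|_\infty$. Hence $\beta$ is a contraction of $[0,\infty)^n$ and has exactly one fixed point. By the second expression, $\beta_i(\mathbf x)=x_i$ means $p_i=P_i(\mathbf x)$ when $x_i>0$, and $p_i\ge P_i(\mathbf x)$ when $x_i=0$. ∎

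### Proof of Theorem 1

The off-diagonal entries of $S$ are nonpositive. Comparing term by term gives
$$|\mathbf x|^TS|\mathbf x|\le\mathbf x^TS\mathbf x\qquad\text{for all }\mathbf x\in\mathbb R^n. \tag{5}$$

(a) Put $\mathbf x^*=S^{-1}\mathbf v$. Since
$$q(\mathbf x)=\mathbf v^TS^{-1}\mathbf v-(\mathbf x-\mathbf x^*)^TS(\mathbf x-\mathbf x^*),$$
the vector $\mathbf x^*$ is the only maximizer of $q$ on $\mathbb R^n$. By (5) and $\mathbf v\ge0$, we have $q(|\mathbf x^*|)\ge q(\mathbf x^*)$. Hence $\mathbf x^*=|\mathbf x^*|\ge0$, and so $\mathbf x^*=\Lambda^{-1}(\mathbf v+\tilde G\mathbf x^*)>0$.

By (1), a price vector $\mathbf p$ is optimal if and only if $\mathbf x(\mathbf p)=\mathbf x^*$. Since $\mathbf x^*>0$, Lemma 1 shows that this holds if and only if $\mathbf p=P(\mathbf x^*)$, which is (2). The profit is $q(\mathbf x^*)=\mathbf v^TS^{-1}\mathbf v$.

(b) Choose $\mathbf z\ne0$ with $\mathbf z^TS\mathbf z\le0$. For $t>0$, (1) and (5) give
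$$\Pi\big(P(t|\mathbf z|)\big)=q(t|\mathbf z|)\ge2t\,\mathbf v^T|\mathbf z|.$$
Since $\mathbf v>0$, the right side tends to infinity with $t$. ∎

### Proof of Corollary 1

(a) By Theorem 1, $S$ is positive definite. The argument above for $S^{-1}\mathbf v\ge0$ used only $\mathbf v\ge0$. Applying it to each coordinate vector shows that $S^{-1}$ is entrywise nonnegative. Hence $(I-\tilde G\Lambda^{-1})^{-1}=\Lambda S^{-1}$ exists and is nonnegative, and $\mathbf x^*=\Lambda^{-1}\tilde{\mathcal K}(\tilde G,\Lambda^{-1},\mathbf v)$.

Since $\Lambda-G=S-\frac12(G-G^T)$, we obtain
$$\mathbf p^*=P(\mathbf x^*)=\mathbf a-\mathbf v+\tfrac12(G-G^T)\mathbf x^*,$$
which is (3). Substituting $\Lambda=2b_0I$ and $\mathbf v=\frac{a_0-c}{2}\mathbf 1$ gives (4).

(b) If $G=G^T$, then Assumption 1 gives
$$\mathbf x^TG\mathbf x\le\sum_{i,j}g_{ij}\frac{x_i^2+x_j^2}{2}\le\sum_ib_ix_i^2 .$$
Thus $\mathbf x^TS\mathbf x\ge\sum_ib_ix_i^2$, so $S$ is positive definite and optimal prices exist. The second term of (3) vanishes. ∎

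### Proof of Theorem 2

The matrix $M$ is invertible because $\mathbf y^TM\mathbf y=\mathbf y^TS\mathbf y>0$ for $\mathbf y\ne0$. Set
$$A=\frac{M^{-1}+M^{-T}}2,\qquad R(\mathbf w)=\frac{\mathbf w^TA\mathbf w}{\mathbf w^TS^{-1}\mathbf w}\quad(\mathbf w\neq0).$$
Since $\mathbf a-\mathbf p_0=\mathbf v>0$, every best response at $\mathbf p_0$ is positive. Lemma 1 then gives $M\mathbf x(\mathbf p_0)=\mathbf v$, so $\Pi_0=\mathbf v^TM^{-1}\mathbf v=\mathbf v^TA\mathbf v$. By Theorem 1, $\Pi_0/\Pi_N=R(\mathbf v)$.

For any $\mathbf w\ne0$, put $\mathbf y=M^{-1}\mathbf w$. Then $\mathbf w^TA\mathbf w=\mathbf w^T\mathbf y=\mathbf y^TS\mathbf y>0$, and hence
$$\mathbf w^TS^{-1}\mathbf w-\mathbf w^TA\mathbf w=(\mathbf y-S^{-1}\mathbf w)^TS(\mathbf y-S^{-1}\mathbf w)\ge0 .$$
Therefore $0<R(\mathbf w)\le1$.

Finally, the substitution $\mathbf w=S^{1/2}\mathbf u$ turns $R$ into the Rayleigh quotient of the symmetric matrix $S^{1/2}AS^{1/2}$. This matrix is similar to $SA=\frac12I+B$. So $B$ has real eigenvalues, and $R$ attains the minimum $\frac12+\lambda_{\min}(B)$ and the maximum $\frac12+\lambda_{\max}(B)$. Both values lie in $(0,1]$, and $R(\mathbf v)$ lies between them. ∎
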